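\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\K}{\mathbf K}
\newcommand{\bb}{\mathbf b}
\newcommand{\kk}{\mathbf k}

\title{Normal weights of $\GL_n$ at all levels in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which weights $\mu$ carry a nonzero $\GL_{n-1}$-high weight vector in the irreducible $\GL_n$-module $L_n(\lambda)$? When the characteristic is large compared with $n$, we give a necessary and sufficient condition, valid at every level, in terms of intersection cohomology over $\C$. From it we derive an explicit test. The residues of the columns define a system of quadratic equations, and the vector exists whenever zero is an isolated solution. The test is exact if the solution set has the expected dimension. As an application, every irreducible component of a certain quiver Grassmannian contributes its own summand to the socle of $L_n(\lambda){\downarrow}_{\GL_{n-1}}$.
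\end{abstract}

\maketitle

\section{Introduction}

Lowering operators build $\GL_{n-1}$-high weight vectors step by step, each step moving a few nodes of one row of a Young diagram. The purpose of this paper is to remove an arbitrary horizontal strip in a single step.

Let $\K$ be an algebraically closed field of characteristic $p>0$, and let $X^+(n)$ be the set of dominant weights of $\GL_n=\GL_n(\K)$. We write $L_n(\lambda)$, $\Delta_n(\lambda)$ and $\nabla_n(\lambda)$ for the irreducible, Weyl and dual Weyl modules. A weight $\mu\in X^+(n-1)$ is \emph{normal} for $\lambda$ if $L_n(\lambda)$ contains a nonzero $\GL_{n-1}$-high weight vector of weight $\mu$. It is \emph{good} if $L_{n-1}(\mu)$ embeds in $L_n(\lambda)$. In both cases $\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for all $i$, which we write as $\mu\leftarrow\lambda$. The \emph{level} of $\mu$ is $\sum_{i<n}(\lambda_i-\mu_i)$.

Explicit descriptions of normal weights are known
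\begin{itemize}
\item at level one (Kleshchev \cite{K});
\item for generalized Jantzen--Seitz weights $\lambda$ (Brundan, Kleshchev and Suprunenko \cite{BKS});
\item when fewer than $p$ nodes are removed from one row (Shchigolev \cite{S3}).
\end{itemize}
Shchigolev \cite{S1,S2} obtained further normal weights by iterating lowering operators. In \cite{S2} he singles out the description of all normal weights as a major problem, since by \cite[Theorem D]{BK1} it would determine the socle of the restriction.

Our first result reduces this problem to $p$-restricted weights. It is elementary and may be known to specialists.

\begin{theorem}\label{A}
Let $\lambda=\lambda^0+p\lambda^1$, where $\lambda^0,\lambda^1\in X^+(n)$ and $\lambda^0$ is $p$-restricted. The normal weights for $\lambda$ are exactly the sums $\mu^0+p\mu^1$ with $\mu^i$ normal for $\lambda^i$.
\end{theorem}

After tensoring with a power of the determinant, a restricted weight becomes a partition with $\lambda_1<np$. For such partitions we introduce the central object of the paper. A prime on a partition denotes transposition, and $[1..m]=\{1,\dots,m\}$.

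\begin{definition}\label{system}
Let $\lambda\in X^+(n)$, $\lambda_n\ge0$ and $\mu\leftarrow\lambda$. For $k\in[1..\lambda_1]$ put $h_k=\mu'_k$ and $y_k=k-h_k\in\Z/p\Z$. Let $P=\{k:\lambda'_k>\mu'_k\}$ and $N=[1..\lambda_1]\setminus P$. Put
\begin{align*}
\mathfrak U&=\{(k,l)\in N\times P: h_k>h_l,\ y_k=y_l\},& u&=|\mathfrak U|,\\
\mathfrak E&=\{(k,l)\in N\times P: h_k>h_l,\ y_k=y_l-1\},& q&=|\mathfrak E|.
\end{align*}
A complex $\lambda_1\times\lambda_1$ matrix $T$ is \emph{admissible} if $T_{lk}=0$ unless $h_l\le h_k$ and $y_l=y_k-1$. For such $T$, let $Q_T(\lambda,\mu)$ be the system
\[
\bigl(T_{NN}f-fT_{PP}-fT_{PN}f\bigr)_{kl}=0,\qquad (k,l)\in\mathfrak E,
\]
in which the unknown $f$ is a complex $N\times P$ matrix supported on $\mathfrak U$.
\end{definition}

Here $T_{PN}$ is the block with rows in $P$ and columns in $N$, and similarly for the other blocks. The system has $u$ unknowns and $q$ equations.

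\begin{theorem}\label{B}
For every $n$ there is a number $p(n)$ with the following property. Let $p\ge p(n)$, let $\lambda\in X^+(n)$ satisfy $\lambda_n\ge0$ and $\lambda_1<np$, and let $\mu\leftarrow\lambda$.
\begin{enumerate}
\item[(i)] The weight $\mu$ is normal for $\lambda$ if and only if the cohomology class $w_{\mu,\lambda}$ belongs to the space $L(O_\lambda)$. Both are defined over $\C$ in Section~\ref{geometry}.
\item[(ii)] If $f=0$ is an isolated solution of $Q_T(\lambda,\mu)$ for at least one admissible $T$, then $\mu$ is normal for $\lambda$.
\item[(iii)] If $\mu$ is normal for $\lambda$, then $u\le q$.
\end{enumerate}
In particular, if for some $T$ the solution set has the expected dimension $\max\{0,u-q\}$ at zero, then $\mu$ is normal if and only if $u\le q$.
\end{theorem}

There is no restriction on the level or on the number of rows involved. The quadratic term cannot be omitted from the test without loss: Section~\ref{main} exhibits a normal weight of level $p$ for which the linear part of the system is always degenerate.

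For the socle we obtain the following consequence. Let $\lambda$ be restricted, with $\lambda_n=0$. Grade $\C^{\lambda_1}$ by giving the $k$th basis vector the degree $x_k=k-\lambda'_k\in\Z/p\Z$. Let $\mathfrak t_\lambda$ be the space of matrices $t$ with $t_{lk}=0$ unless $\lambda'_l\le\lambda'_k$ and $x_l=x_k-1$.

\begin{corollary}\label{Cor}
Let $p\ge p(n)$ and let $t\in\mathfrak t_\lambda$ be generic. Every irreducible component of the variety of graded $t$-invariant subspaces of $\C^{\lambda_1}$ determines a good weight for $\lambda$, and different components determine different weights.
\end{corollary}

These results fall short of a combinatorial rule. Theorems~\ref{A} and \ref{B}(i) characterize all normal weights for $p\ge p(n)$, but the characterization is topological. The converse of (ii) is proved only in the situation of (iii). The bound $p(n)$ is effective but very large.

The geometry is that of the quiver Schur algebras of Stroppel and Webster \cite{SW}, treated by the methods of \cite{CG}. The rescaling of generators in Section~\ref{passage} follows \cite{BK2,MS}. The comparison with characteristic zero is in the spirit of \cite{AJS}, which we do not use. Lapid and M\'inguez \cite{LM} relate socles of induced representations of $p$-adic groups to linear conditions on commuting varieties, and the linear part of our system is a condition of that kind.

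Section~\ref{reductions} contains two reductions valid for all $p$. Section~\ref{geometry} describes high weight vectors geometrically, and Section~\ref{passage} transfers the problem to that setting. The quadratic system is studied in Section~\ref{quadratic}. The main results are proved in Section~\ref{main}.

\section{Two reductions}\label{reductions}

Let $\mathrm U$ be the upper unitriangular subgroup of $\GL_{n-1}$ and $\mathrm U_1$ its Frobenius kernel. The superscript $[1]$ denotes the Frobenius twist.

\begin{lemma}\label{steinberg}
In the notation of Theorem~\ref{A},
\[
L_n(\lambda)^{\mathrm U}=L_n(\lambda^0)^{\mathrm U}\otimes\bigl(L_n(\lambda^1)^{\mathrm U}\bigr)^{[1]}.
\]
\end{lemma}

\begin{proof}
The module $L=L_n(\lambda^0)$ is generated by its highest weight vector $v^+$ over the restricted enveloping algebra of the strictly lower triangular matrices \cite[II.3]{J}. By the PBW theorem, its coinvariants under the strictly lower triangular part of $\mathfrak{gl}_{n-1}$ are spanned by the vectors $\prod_{i<n}F_{i,n}^{a_i}v^+$ with $0\le a_i<p$. Here $F_{i,n}$ is the matrix unit in position $(n,i)$.

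By contravariant duality, the $\GL_{n-1}$-weights of $L^{\mathrm U_1}$ are therefore pairwise incongruent modulo $p$. The group $\mathrm U$ acts on $L^{\mathrm U_1}$ through the Frobenius map, so it changes weights only by multiples of $p$. Hence it acts trivially. Now write $L_n(\lambda)=L\otimes L_n(\lambda^1)^{[1]}$ by Steinberg's theorem, and take invariants first under $\mathrm U_1$ and then under $\mathrm U$.
\end{proof}

The next lemma is a form of the reduction of good weights to normal weights due to Brundan and Kleshchev \cite{BK1}. We include a proof.

\begin{lemma}\label{good}
Let $\lambda_n=0$, $c=\lambda_1$ and $\mu\leftarrow\lambda$. Put
\[
\lambda^\dagger=(c,c-\mu_{n-1},\dots,c-\mu_1),\qquad
\mu^\dagger=(c-\lambda_n,\dots,c-\lambda_2).
\]
Then $\mu$ is good for $\lambda$ if and only if $\mu$ is normal for $\lambda$ and $\mu^\dagger$ is normal for $\lambda^\dagger$.
\end{lemma}

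\begin{proof}
Let $d=|\lambda|-|\mu|$ and let $D^d$ be the $d$th divided power of $\K^n$. By the Pieri filtration there is, up to a scalar, one nonzero homomorphism
\[
\psi:\Delta_n(\mu,0)\otimes D^d\to\nabla_n(\lambda).
\]
Its source is generated by $v^+\otimes e_n^{(d)}$. The image $f_{\mu,\lambda}$ of this vector is thus a nonzero $\GL_{n-1}$-high weight vector of weight $\mu$. Such a vector is unique up to a scalar \cite[Corollary 3.3]{BKS}. So $\mu$ is normal exactly when $\psi$ lands in $L_n(\lambda)$. So far only $\lambda_n\ge0$ has been used.

Let $R$ be the radical of $\Delta_n(\mu,0)$. The sum $R_0$ of its weight spaces with last coordinate $0$ is the radical of $\Delta_{n-1}(\mu)$ \cite[6.5]{G}. Hence $f_{\mu,\lambda}$ generates an irreducible $\GL_{n-1}$-module if and only if $\psi(R_0\otimes e_n^{(d)})=0$.

This is equivalent to $\psi(R\otimes D^d)=0$. Indeed, a nonzero submodule of $\nabla_n(\lambda)$ has the weight $\lambda$. Since $\lambda_n=0$, the $\lambda$-weight space of $R\otimes D^d$ lies in $R_0\otimes D^d$, and this space is generated from $R_0\otimes e_n^{(d)}$ by the divided powers of the matrix units in positions $(i,n)$.

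Finally, dualize $\psi$ in its first and last arguments and tensor with $\det^c$. We get the corresponding map $\Delta_n(\mu^\dagger,0)\otimes D^d\to\nabla_n(\lambda^\dagger)$. It lands in $L_n(\lambda^\dagger)$ if and only if $\psi(R\otimes D^d)=0$.
\end{proof}

\section{Flags and primitive vectors}\label{geometry}

In Sections~\ref{geometry}--\ref{quadratic} we fix $\lambda$ and $\mu$ as in Theorem~\ref{B}. Varieties, sheaves and cohomology are over $\C$. The node in row $i$ and column $k$ has \emph{content} $k-i$. Its \emph{residue} is the content modulo $p$.

Let $V$ have the nodes of $\lambda$ as a basis, graded by residue. Let $E$ be the space of endomorphisms of $V$ of degree $1$, and $G$ the group of graded automorphisms. The trace identifies $E^*$ with the endomorphisms of degree $-1$. The conormal space to the orbit of $X\in E$ at $X$ is then $\{t\in E^*:[X,t]=0\}$.

A \emph{type} is a sequence $\bb=(\beta_1,\dots,\beta_k)$ of dimension vectors whose sum is the dimension vector of $V$. Zero terms are ignored. The \emph{shape} of $\bb$ is $(|\beta_1|,\dots,|\beta_k|)$. Let $E_\bb$ be the variety of pairs $(X,U_\bullet)$, where $X\in E$ and $0=U_0\subset\dots\subset U_k=V$ is a graded flag with $\dim U_j/U_{j-1}=\beta_j$ and $XU_j\subset U_{j-1}$. It is smooth, and the projection $\pi_\bb:E_\bb\to E$ is proper. Put
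\[
F_\bb=\pi_{\bb*}\C,\qquad A=\bigoplus_{\bb,\bb'}\operatorname{Ext}^*_G(F_\bb,F_{\bb'}).
\]
Let $\widetilde A$ be defined in the same way for $G\times\C^\times$, where $\C^\times$ scales the component $V_{p-1}\to V_0$. Write $\hbar$ for its equivariant parameter.

For a type $\bb$, take $\beta_j(i)$ variables of residue $i$ in the $j$th block. Let $\Pol_\bb$ be the ring of polynomials over $\C[\hbar]$ that are symmetric in each such group of variables.

\begin{proposition}[{\cite[Sections 2, 3]{SW}; see also \cite{P}}]\label{SW}
\leavevmode
\begin{enumerate}
\item[(i)] The algebra $\widetilde A$ is graded and free of finite rank over $H^*_{G\times\C^\times}(\mathrm{pt})$, and $\widetilde A/\hbar\widetilde A=A$.
\item[(ii)] It acts on $\bigoplus_\bb\Pol_\bb$. It contains the projections $1_\bb$, the multiplications by $\Pol_\bb$, and the splits and merges of adjacent blocks. A split acts as the inclusion. A merge multiplies by
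\begin{equation}\label{kernel}
\prod_{\operatorname{res}b=\operatorname{res}a-1}\bigl(z_b-z_a+\delta_{\operatorname{res}a,0}\,\hbar\bigr)\Big/\prod_{\operatorname{res}b=\operatorname{res}a}(z_b-z_a)
\end{equation}
and then sums over shuffles. Here $z_a$ runs over the variables of the first block and $z_b$ over those of the second.
\item[(iii)] If $\bb$ and $\bb'$ have $k$ and $k'$ terms, then $1_{\bb'}\widetilde A1_\bb$ is spanned by products of the following form. Split $\bb$ into at most $kk'$ terms, multiply by a polynomial, permute the terms along a reduced word, and merge to $\bb'$. Each transposition is a merge followed by a split.
\end{enumerate}
\end{proposition}

The module in (ii) is the equivariant homology of the fibres over $0$, so the Euler class appears in the merges. The cited proofs are written for $G$. They filter $E_\bb\times_EE_{\bb'}$ by the relative position of the two flags, and apply unchanged to $G\times\C^\times$.

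There are finitely many nilpotent orbits $O\subset E$, and their stabilizers are connected. An orbit is determined by the type $\kk(O)$ of the flag $(\ker X^j)_j$ for $X\in O$. The map $\pi_{\kk(O)}$ has image $\overline O$ and is an isomorphism over $O$. If $O'\subset\overline O\setminus O$, then the shape of $\kk(O')$ is a partition that strictly dominates the shape of $\kk(O)$.

Let $X_\lambda\in E$ move every node one step up and kill the first row. Let $O_\lambda$ be its orbit. The type $\kk(O_\lambda)$ lists the residues in the rows of $\lambda$, so it has shape $\lambda$.

By the decomposition theorem \cite{BBD}, each $F_\bb$ is a sum of shifts of complexes $\IC(O)$. Fix $X\in O$. In the $A$-module $\bigoplus_\bb H^*(\pi_\bb^{-1}(X))$, the stalks of the summands $\IC(O)$ form a subspace $L(O)$. It is the image of the map from the costalk to the stalk on a transversal slice, so it does not depend on the decomposition. The spaces $L(O)$ are exactly the irreducible $A$-modules killed by $H_G^{>0}(\mathrm{pt})$ \cite[8.5, 8.6]{CG}.

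\begin{lemma}\label{cells}
Let $X$ be nilpotent, and let $\Gr$ be the variety of graded subspaces $U\supset XV$ of a given dimension vector. The orbits of the stabilizer $G_X$ on $\Gr$ are the sets on which the isomorphism class of $X|_U$ is constant. Each orbit is a union of Schubert cells. Its cohomology is generated by the Chern classes of the graded parts of $(U\cap\ker X^j)/(U\cap\ker X^{j-1})$. All stalks of all $F_\bb$ lie in even degrees.
\end{lemma}

\begin{proof}
The group $G_X$ acts on $V/XV$ through the full parabolic subgroup preserving the images of the spaces $\ker X^j$. Its orbits on $\Gr$ are given by the graded dimensions of $U\cap\ker X^j$, and these determine $X|_U$. Each orbit is an affine bundle over a product of Grassmannians. Up to trivial bundles, their tautological bundles are the ones indicated.

For the last claim, project $\pi_\bb^{-1}(X)$ to $\Gr$ by $U_\bullet\mapsto U_{k-1}$. Then use the Schubert cells and induction on $k$.
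\end{proof}

Let $U_\mu\subset V$ be spanned by the nodes of $\mu$. Put $X_\mu=X_\lambda|_{U_\mu}$ and $\alpha=\dim V/U_\mu$. Let $O_\mu$ and $A'$ be the orbit of $X_\mu$ and the algebra constructed from $U_\mu$ in place of $V$, and put $\kk=\kk(O_\mu)$. Appending $\alpha$ to types gives a homomorphism $A'\to A$ that takes generators to generators.

Write $\widetilde Y=E_{(\kk,\alpha)}$ and $\pi=\pi_{(\kk,\alpha)}$. The variety
\[
Y=\{(X,U):XV\subset U,\ X|_U\cong X_\mu\}
\]
is open in $\widetilde Y$. Let $Y_0\subset\widetilde Y_0$ be the fibres of $Y$ and $\widetilde Y$ over $X_\lambda$. By Lemma~\ref{cells}, $Y_0$ is the $G_{X_\lambda}$-orbit of $U_\mu$. Its dimension is the number of pairs $(k,l)\in N\times P$ such that $\lambda'_l\le\lambda'_k$ and the two columns of $\lambda$ end in the same residue. Thus $\dim Y_0=q$.

\begin{definition}
Let $w_{\mu,\lambda}\in H^{2q}(\widetilde Y_0)$ be the image of the class of a point in $H^{2q}_c(Y_0)$. A vector of $1_{(\kk,\alpha)}M$, where $M$ is an $A$-module, is \emph{primitive} if it is killed by $1_{\bb'}A'1_\kk$ whenever the shape of $\bb'$ is a partition strictly dominating $\mu$.
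\end{definition}

The class $w_{\mu,\lambda}$ is nonzero, since its integral over the closure of $Y_0$ is $1$.

\begin{proposition}\label{primitive}
The module $L(O_\lambda)$ contains a nonzero primitive vector if and only if $w_{\mu,\lambda}\in L(O_\lambda)$.
\end{proposition}

\begin{proof}
We first show that the primitive vectors of $H^*(\widetilde Y_0)$ form the image of $H^*_c(Y_0)$. Let $\Gr$ be the variety of subspaces $U\supset X_\lambda V$ of codimension $\alpha$. Equivariant complexes can be pulled back to $\Gr$ along $U\mapsto X_\lambda|_U$. Then
\[
H^*\bigl(\pi_{(\bb',\alpha)}^{-1}(X_\lambda)\bigr)=H^*(\Gr,F_{\bb'}),
\]
compatibly with the action of $A'$.

Let $j$ be the inclusion of $O_\mu$. If the shape of $\bb'$ strictly dominates $\mu$, then the support of $F_{\bb'}$ misses $O_\mu$. So every morphism from $j_!\C$ to a shift of $F_{\bb'}$ vanishes, and the image of $H_c^*(Y_0)$ is primitive.

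Conversely, the complexes $F_{\bb'}$ are parity complexes, by Lemma~\ref{cells} and Verdier duality. Morphisms between parity complexes extend from any open union of orbits \cite[Corollary 2.9]{JMW}. Hence, for each orbit $O'$, every homogeneous linear form on the stalk of $F_\kk$ at a point of $O'$ is induced by a morphism to an even shift of $F_{\kk(O')}$.

Taking all orbits $O'\subset\overline O_\mu\setminus O_\mu$, we get a morphism $F_\kk\to F'$ that is injective on stalks over these orbits. Let $\partial\subset\Gr$ be their preimage. It is closed and paved by Schubert cells. By evenness, the cohomology of either complex on $\partial$ is filtered with quotients $H^*_c(\text{cell})\otimes(\text{stalk})$. So $H^*(\partial,F_\kk)\to H^*(\partial,F')$ is injective. A primitive vector therefore restricts to zero over $\partial$, and comes from $H^*_c(Y_0)$.

In particular, $w_{\mu,\lambda}$ is primitive. By Poincar\'e duality and Lemma~\ref{cells}, any nonzero element of $H^*_c(Y_0)$ is taken to the class of a point by a polynomial in the Chern classes of the flag. These classes belong to $A$. So a submodule containing a nonzero primitive vector contains $w_{\mu,\lambda}$.
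\end{proof}

\section{Passage to characteristic zero}\label{passage}

Let $r=|\lambda|$ and $\kappa(x)=(x+1)/x$. In Young's seminormal form, the complex Specht module $S^\lambda$ has a basis $\xi_{\mathsf t}$ indexed by standard tableaux, with
\begin{equation}\label{young}
(1+s_j)\xi_{\mathsf t}=\kappa(c_{j+1}-c_j)(\xi_{\mathsf t}+\xi_{s_j\mathsf t}).
\end{equation}
Here $c_j$ is the content of the node containing $j$, and nonstandard tableaux give zero. The $j$th Jucys--Murphy element acts on $\xi_{\mathsf t}$ by $c_j$.

For a composition $\nu$ of $r$, let $W_\nu$ be the space of invariants of the Young subgroup $S_\nu$ in $S^\lambda$. If $\tilde\nu$ is obtained by cutting one part of $\nu$ in two, we call the inclusion $W_\nu\to W_{\tilde\nu}$ a split, and the relative trace $W_{\tilde\nu}\to W_\nu$ an \emph{ordinary merge}.

By Schur--Weyl duality, the $W_\nu$ are the weight spaces of the Weyl module of highest weight $\lambda$. Each divided power of a Chevalley generator is a split followed by an ordinary merge. Splits and ordinary merges generate the action of the integral Schur algebra, which we take in rank at least $r$ so that all compositions occur.

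For a semistandard tableau $\mathsf T$ of weight $\nu$, let $\xi_{\mathsf T}$ be the sum of the $\xi_{\mathsf t}$ over the standard refinements $\mathsf t$ of $\mathsf T$.

\begin{lemma}\label{merge}
The vectors $\xi_{\mathsf T}$ form a basis of $W_\nu$. A split takes $\xi_{\mathsf T}$ to the sum over the semistandard refinements of $\mathsf T$. Let $\mathsf T'$ be obtained from $\mathsf T$ by identifying the entries $j$ and $j+1$. The ordinary merge takes $\xi_{\mathsf T}$ to
\[
\prod_{a,b}\kappa(b-a)\;\xi_{\mathsf T'}
\]
if $\mathsf T'$ is semistandard, and to zero otherwise. Here $a$ and $b$ run over the contents of the nodes with entries $j$ and $j+1$ respectively.
\end{lemma}

\begin{proof}
By \eqref{young} the $\xi_{\mathsf T}$ are invariant, and by Young's rule they form a basis. The claim on splits is clear.

The $\xi_{\mathsf t}$ refining a given filling $\mathsf T$ span an $S_\nu$-module. So $\sum_{g\in S_\nu}g\xi_{\mathsf t}$ is zero if $\mathsf T$ is not semistandard, and is a multiple $\gamma_{\mathsf t}\xi_{\mathsf T}$ otherwise. By \eqref{young}, $\gamma_{\mathsf t}$ is proportional to $\prod\kappa(c_j-c_i)$, taken over $i<j$ in the same block of $\nu$. Both functions of $\mathsf t$ sum to $|S_\nu|$. For the second this is the classical symmetrization identity, in which nonstandard orderings contribute zero. Hence the two functions are equal. They do not vanish, and dividing the formula for $\mathsf T'$ by that for $\mathsf T$ gives the result.
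\end{proof}

The residues of the nodes with entries $1,2,\dots$ form the type of $\mathsf T$. Put $g(x)=x$ if $p\mid x$, and $g(x)=1$ otherwise. We call the following operators on $W=\bigoplus_\nu W_\nu$ \emph{letters}:
\begin{itemize}
\item the projections $1_\bb$ onto the tableaux of type $\bb$;
\item the components of the splits between two types;
\item the components of the \emph{modified merges}, defined by replacing $\kappa(x)$ with $g(x+1)/g(x)$ in Lemma~\ref{merge};
\item the diagonal operators $\sigma_{j,i,m}$, for $0\le i<p$, whose eigenvalue on $\xi_{\mathsf T}$ is the $m$th elementary symmetric function of the numbers $c-i$, where $c$ runs over the contents of the nodes with entry $j$ and residue $i$.
\end{itemize}
A \emph{word} is a product of letters. Letters correspond to the generators in Proposition~\ref{SW}: on putting $z=c-i$ and $\hbar=p$, the coefficient of a modified merge becomes \eqref{kernel}. We give projections and splits degree $0$, the operator $\sigma_{j,i,m}$ degree $m$, and a modified merge the degree of \eqref{kernel}.

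An ordinary merge is the modified merge composed with the diagonal operator $\prod_{a,b}\rho(b-a)$, where
\[
\rho(x)=\begin{cases}1/x&\text{if }x\equiv-1\pmod p,\\ x+1&\text{if }x\equiv0\pmod p,\\ (x+1)/x&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{samealgebra}
The $\Z_{(p)}$-span of the words is the image of the Schur algebra over $\Z_{(p)}$.
\end{lemma}

\begin{proof}
A polynomial in the Jucys--Murphy elements that is symmetric in each block of $\nu$ centralizes $S_\nu$. So it acts on $W_\nu$ as an element of the Schur algebra.

The algebra $\Z_{(p)}[x]/\prod_{|c|\le2r}(x-c)$ is a product of local algebras indexed by residues. Hence, on the integers $|c|\le2r$, the indicator function $\chi_i$ of the residue $i$ and the functions $\rho^{\pm1}$ agree with polynomials over $\Z_{(p)}$. The projections and the $\sigma_{j,i,m}$ are obtained from the coefficients of
\[
\prod_c\bigl(1+(s-1)\chi_i(c)\bigr)\quad\text{and}\quad\prod_c\bigl(1+s(c-i)\chi_i(c)\bigr)
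\]
as polynomials in $s$, where $c$ runs over the contents in one block. So they are block-symmetric polynomials in the contents. Conversely, they generate all such polynomials, including $\prod\rho(b-a)^{\pm1}$. The lemma follows.
\end{proof}

Let $\xi^+$ span $W_\lambda$. A word $\omega$ from $W_\lambda$ to $W_\lambda$ multiplies $\xi^+$ by a rational number, which we write as $p^{\deg\omega}\varepsilon(\omega)$. Put $\varepsilon_0(\omega)=\varepsilon(\omega)$ if $\deg\omega=0$, and $\varepsilon_0(\omega)=0$ otherwise.

\begin{lemma}\label{zero}
If $\deg\omega<0$, then $\varepsilon(\omega)=0$. The space $1_{\kk(O_\lambda)}L(O_\lambda)$ is a line, on which $\omega$, read as an element of $A$, acts by $\varepsilon_0(\omega)$. Moreover, $\dim1_\bb L(O_\lambda)\le\dim1_\bb W$ for all $\bb$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the completion of the polynomial ring in $r$ variables at the $S_r$-orbit of the list of contents of $\lambda$. The completed degenerate affine Hecke algebra $\Pi\otimes\C S_r$ acts on $S^\lambda$ through the Jucys--Murphy elements, and it acts faithfully on $\Pi$. On invariants in $\Pi$, a relative trace is the sum over shuffles with kernel $\prod\kappa$.

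At each point of the orbit, $\rho$ applied to a difference of two variables is an invertible power series. Thus every letter is given by an element of the completed Hecke algebra, multiplied on both sides by symmetrizers. The specialization of $\Pol_\bb$ at $\hbar=p$ is dense in the part of type $\bb$ of $\Pi^{S_\nu}$. On it these elements act by the formulae of Proposition~\ref{SW}(ii). By faithfulness, every relation among the generators of $\widetilde A$ holds on $W$ with $\hbar=p$.

The relations are homogeneous. So $\widetilde A$ acts on $W[\hbar^{\pm1}]$, with a word $\omega$ acting as $(\hbar/p)^{\deg\omega}\omega$. The ring $H^*_{G\times\C^\times}(\mathrm{pt})$ acts by scalars in $\C[\hbar]$, because all tableaux have the same nodes. By Proposition~\ref{SW}(i), the image of $1_{\kk(O_\lambda)}\widetilde A1_{\kk(O_\lambda)}$ in $\C[\hbar^{\pm1}]$ is a finite ring extension of $\C[\hbar]$. Hence it equals $\C[\hbar]$, which proves the first claim.

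The $A$-module $\widetilde A\xi^+/\hbar\widetilde A\xi^+$ now has an irreducible quotient $L(O)$ in which $\xi^+$ survives. This quotient has the remaining properties, so it is enough to show that $O=O_\lambda$. Since $1_{\kk(O_\lambda)}L(O)\ne0$, we have $O\subset\overline O_\lambda$. Since $1_{\kk(O)}L(O)\ne0$, the shape of $\kk(O)$ is the weight of a semistandard $\lambda$-tableau. It cannot strictly dominate $\lambda$. Thus $O=O_\lambda$.
\end{proof}

In the rest of this section, \emph{bounded} means bounded in terms of $n$ alone.

\begin{lemma}\label{bounded}
Consider only types with at most $n^2$ terms. The dimensions of the spaces $1_\bb W$ are bounded. For a letter $\omega$, the matrix entries of $p^{-\deg\omega}\omega$ belong to a finite set of rational numbers depending only on $n$.
\end{lemma}

\begin{proof}
A tableau is a chain of partitions $\eta\subset\lambda$. The residues of the nodes of $\eta$ determine the multiset of the numbers $\eta_i-i$ modulo $p$, for $i\le n$. Since $0\le\eta_i<np$, this leaves at most $n!\,n^n$ choices for $\eta$. The first claim follows.

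At most $n^2$ nodes have a given residue $i$, and for each of them $|c-i|/p\le n$. This deals with the $\sigma_{j,i,m}$. Splits and projections have entries $0$ and $1$.

The coefficient of a modified merge is a product over at most $n^2$ pairs of row segments. A pair with disjoint intervals of contents $I$ and $[b_0,b_1]$ contributes
\[
\prod_{a\in I}\prod_{b=b_0}^{b_1}\frac{g(b-a+1)}{g(b-a)}=\prod_{a\in I}\frac{g(b_1+1-a)}{g(b_0-a)}.
\]
On the right, the numerator and the denominator each have at most $n$ factors different from $1$. Every such factor is $p$ times a bounded integer.
\end{proof}

\begin{proposition}\label{transfer}
There is a number $p(n)$ such that, for $p\ge p(n)$, the weight $\mu$ is normal for $\lambda$ if and only if $L(O_\lambda)$ contains a nonzero primitive vector.
\end{proposition}

\begin{proof}
Let $L$ be the irreducible module of highest weight $\lambda$ for the Schur algebra over $\K$. Its weight spaces for compositions with $n$ parts form $L_n(\lambda)$ \cite[6.5]{G}. By Lemma~\ref{samealgebra}, words act on $L$. We define its primitive vectors as before, using the words that leave the last block untouched.

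A vector of $\GL_{n-1}$-weight $\mu$ is a high weight vector exactly when the $\GL_{n-1}$-module it generates has no dominant weight strictly above $\mu$. Such a vector generates a quotient of $\Delta_{n-1}(\mu)$, so it has type $(\kk,\alpha)$. Thus $\mu$ is normal if and only if $L$ has a nonzero primitive vector.

We claim that, on both $L$ and $L(O_\lambda)$, the operators between types with at most $n$ terms are spanned by words of bounded length passing through types with at most $n^2$ terms. For $L(O_\lambda)$, Proposition~\ref{SW}(iii) bounds the number of splits and merges. For $L$, these operators are spanned by the components of elements of $\GL_n$. Every such element is a product of a diagonal matrix and boundedly many elements of the root subgroups for simple roots and their negatives. This again bounds the number of splits and merges. In both cases the intermediate diagonal operators act on spaces of bounded dimension. So they are combinations of monomials of bounded length in the $\sigma_{j,i,m}$. The claim follows, and the same argument applies to the operators that leave the last block untouched. From now on we use only these short words.

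Let $\omega$ run over the short words from $\kk(O_\lambda)$ to $(\kk,\alpha)$. Let $\tau$ run over the short words in the definition of primitivity, and $\omega'$ over the short words returning to $\kk(O_\lambda)$. In either irreducible module, the vectors $\omega\xi^+$ span the part of type $(\kk,\alpha)$. A vector is zero if and only if every $\omega'$ kills it. Therefore the space of primitive vectors of $L(O_\lambda)$ has dimension
\begin{equation}\label{ranks}
\operatorname{rank}\bigl(\varepsilon_0(\omega'\omega)\bigr)_{\omega',\omega}-\operatorname{rank}\bigl(\varepsilon_0(\omega'\tau\omega)\bigr)_{(\omega',\tau),\omega}.
\end{equation}
For $L$ the same formula holds, with the entries $p^{\deg}\varepsilon$ reduced modulo $p$.

By Lemma~\ref{bounded}, the values of $\varepsilon$ that occur lie in a finite set depending only on $n$. For large $p$ they are $p$-integral, and Lemma~\ref{zero} gives $p^{\deg}\varepsilon\equiv\varepsilon_0\pmod p$. The two ranks in \eqref{ranks} are bounded, so the nonzero minors also lie in a finite set depending only on $n$. Choose $p(n)$ larger than all the numerators and denominators involved. Then reduction modulo $p$ preserves both ranks.
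\end{proof}

\section{The quadratic system}\label{quadratic}

Let $v_k$ and $\bar v_k$ be the bottom nodes of column $k$ in $\lambda$ and in $\mu$, with $\bar v_k=0$ if $h_k=0$. Thus $\bar v_k=v_k$ for $k\in N$, and $\bar v_l=X_\lambda v_l$ for $l\in P$. Consider the affine space
\[
\Gamma=\{X\in E:XV\subset U_\mu,\ X|_{U_\mu}=X_\mu\}.
\]
If $H\subset G$ is the stabilizer of the pair $(U_\mu,X_\mu)$, then $Y=G\times_H\Gamma$. An element $t\in E^*$ is conormal to $\Gamma$ if and only if $tU_\mu\subset U_\mu$.

We regard a matrix $f$ supported on $\mathfrak U$ as the element of $E$ that kills $U_\mu$ and takes $v_l$ to $\sum_kf_{kl}v_k$ for $l\in P$. Let $\Gamma_0\cong\C^u$ be the space of these elements.

\begin{lemma}\label{slice}
The space $\Gamma_0$ meets $T_{X_\lambda}O_\lambda$ trivially and is complementary to $T_{X_\lambda}(HX_\lambda)$ in $T_{X_\lambda}\Gamma$. Moreover, $\dim Y=\dim O_\lambda+q+u$.
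\end{lemma}

\begin{proof}
Let $(k,l)\in\mathfrak U$. Since $\lambda'_l\le\lambda'_k$, there is $t\in E^*$ that commutes with $X_\lambda$, takes $v_k$ to $v_l$, and kills the other $v_j$. It annihilates $T_{X_\lambda}O_\lambda$, and $\operatorname{tr}(tf)=f_{kl}$. This proves the first claim.

The space $T_{X_\lambda}\Gamma$ consists of the maps $V/U_\mu\to U_\mu$ of degree $1$. Take commutators of $X_\lambda$ with three kinds of elements of $\operatorname{Lie}H$. The maps $V/U_\mu\to U_\mu$ of degree $0$ give all maps into $X_\mu U_\mu$. The endomorphisms of $\langle v_l:l\in P\rangle$ give the maps $v_l\mapsto\bar v_{l'}$ with $l'\in P$. The endomorphisms of $U_\mu$ commuting with $X_\mu$ give the maps $v_l\mapsto\bar v_k$ with $h_k\le h_l$. Together with $\Gamma_0$, these span $T_{X_\lambda}\Gamma$.

So $G\times_H(HX_\lambda)$ has codimension $u$ in $Y$. Since $Y_0$ is a single $G_{X_\lambda}$-orbit, this subvariety is the whole preimage of $O_\lambda$ in $Y$. Its dimension is $\dim O_\lambda+q$.
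\end{proof}

Put
\[
\mathcal I=\{(f,t)\in\Gamma_0\times E^*:\ tU_\mu\subset U_\mu,\ [X_\lambda+f,t]=0\}.
\]

\begin{lemma}\label{riccati}
Suppose that $f=0$ is an isolated solution of $Q_T(\lambda,\mu)$ for some admissible $T$. Then $\mathcal I$ contains a point $(0,t^0)$ near which $f$ vanishes identically on $\mathcal I$.
\end{lemma}

\begin{proof}
Consider the variety of pairs $(f,T)$ such that $f$ solves $Q_T(\lambda,\mu)$. If an irreducible component strictly contained $\{f=0\}$, then all its fibres over the space of admissible matrices would have positive dimension at $f=0$. So $\{f=0\}$ is a component. Choose $T^0$ such that $(0,T^0)$ lies on no other component. The block $T_{NP}$ does not enter the system, and we take $T^0_{NP}=0$.

Define $t^0$ on $U_\mu$ as the map commuting with $X_\mu$ such that $t^0\bar v_k=\sum_jT^0_{jk}\bar v_j$. This is possible because $T^0$ is admissible. For $l\in P$ put $t^0v_l=\sum_{j\in P}T^0_{jl}v_j$. Then $(0,t^0)\in\mathcal I$.

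Let $(f,t)\in\mathcal I$. The map $t$ induces a matrix $t_P$ on $V/U_\mu$. It also induces a matrix $\bar t$ on $U_\mu/X_\mu U_\mu$, in the basis of nonzero $\bar v_k$. Define a matrix $T$ as follows.
\begin{itemize}
\item If $h_j>0$, put $T_{jk}=\bar t_{jk}$ for $h_k>0$, and $T_{jk}=0$ for $h_k=0$.
\item If $h_j=0$, so that $j\in P$, put $T_{jk}=T^0_{jk}$ for $k\in N$, and $T_{jl}=(t_P-T^0_{PN}f)_{jl}$ for $l\in P$.
\end{itemize}
The matrix $T$ is admissible, since $t|_{U_\mu}$ commutes with $X_\mu$. It depends continuously on $(f,t)$ and equals $T^0$ at $(0,t^0)$.

The map $V/U_\mu\to U_\mu/X_\mu U_\mu$ induced by $X_\lambda+f$ takes $v_l$ to $\bar v_l+\sum_kf_{kl}\bar v_k$. It intertwines $t_P$ with $\bar t$. Together with the definition of $T$, this gives
\[
t_P=T_{PP}+T_{PN}f,\qquad ft_P=T_{NP}+T_{NN}f.
\]
The block $T_{NP}$ vanishes on $\mathfrak E$, so $f$ solves $Q_T(\lambda,\mu)$. By the choice of $T^0$, we have $f=0$ whenever $(f,t)$ is close to $(0,t^0)$.
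\end{proof}

\begin{proposition}\label{sufficient}
Under the hypothesis of Lemma~\ref{riccati}, $w_{\mu,\lambda}\in L(O_\lambda)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{slice}, there is an affine subspace through $X_\lambda$ that is complementary to $O_\lambda$ and contains $X_\lambda+\Gamma_0$. Let $S$ be a small ball about $X_\lambda$ in this subspace, and put $Z=S\cap(X_\lambda+\Gamma_0)$.

\emph{Step 1: the class of $Z$.} The preimage $\pi^{-1}(S)$ is a manifold of dimension $q+u$. The map $X\mapsto(X,U_\mu)$ embeds $Z$ in it as a closed submanifold of dimension $u$. This submanifold meets $\widetilde Y_0$ only at the point $U_\mu\in Y_0$. The intersection is transversal, because $d\pi$ is injective on $TZ$ and zero on $TY_0$. Pushing forward the Gysin map, we get a morphism
\[
\C_Z\longrightarrow F_{(\kk,\alpha)}|_S[2q]
\]
whose stalk at $X_\lambda$ takes $1$ to $w_{\mu,\lambda}$.

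Let $O\ne O_\lambda$ be an orbit, and let $\mathcal P$ be the restriction of $\IC(O)$ to $S$, shifted so as to be perverse. It suffices to show that every morphism $\gamma:\C_Z\to\mathcal P[m]$ vanishes on the stalk at $X_\lambda$. The stalk of $\mathcal P$ there lies in negative degrees, so we may assume $m<0$.

\emph{Step 2: a function without critical points on $Z\setminus\{X_\lambda\}$.} Take $t^0$ from Lemma~\ref{riccati}. The function $\theta(X)=\operatorname{tr}\bigl(t^0(X-X_\lambda)\bigr)$ on $S$ vanishes on $Z$.

Choose a complement $\mathfrak a_1$ to the stabilizer of $X_\lambda$ in $\operatorname{Lie}H$. Choose a complement $\mathfrak a_2$ to $\operatorname{Lie}H+\operatorname{Lie}G_{X_\lambda}$ in $\operatorname{Lie}G$. The map
\[
(a_2,a_1,X)\mapsto\exp(a_2)\exp(a_1)\cdot X
\]
identifies $\mathfrak a_2\times\mathfrak a_1\times S$ with $E$ near $X_\lambda$. By Lemma~\ref{slice}, it identifies $0\times\mathfrak a_1\times Z$ with $\Gamma$. Extend $\theta$ to a function $\tilde\theta$ independent of $a_1$ and $a_2$. Then $\tilde\theta$ vanishes on $\Gamma$, and $d\tilde\theta(X_\lambda)=t^0$.

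Suppose that $X=X_\lambda+f\in Z$ is a critical point of the restriction of $\theta$ to $S\cap GX$. Then $d\tilde\theta(X)$ is conormal both to the orbit $GX$ and to $\Gamma$. Hence $(f,d\tilde\theta(X))$ is a point of $\mathcal I$ close to $(0,t^0)$, and so $f=0$.

\emph{Step 3: vanishing cycles.} Let $\phi_\theta$ be the vanishing cycle functor, normalized to preserve perverse sheaves \cite[8.6, 10.3]{KS}. It has a natural map to the restriction to $\theta^{-1}(0)$. This map is an isomorphism for $\C_Z$, since $\theta$ vanishes on $Z$. Thus the stalk of $\gamma$ factors through the stalk of
\[
\phi_\theta(\gamma):\C_Z\to\phi_\theta\mathcal P[m].
\]
The singular support of $\mathcal P$ lies in the union of the conormal bundles to the intersections of orbits with $S$. By Step 2, the support of $\phi_\theta\mathcal P$ meets $Z$ at most in $X_\lambda$. So $\phi_\theta(\gamma)$ is an element of the degree $m$ cohomology of the costalk of $\phi_\theta\mathcal P$ at $X_\lambda$. The costalk of a perverse sheaf at a point lies in nonnegative degrees. As $m<0$, we get $\phi_\theta(\gamma)=0$.
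\end{proof}

\begin{proposition}\label{necessary}
If $w_{\mu,\lambda}\in L(O_\lambda)$, then $u\le q$.
\end{proposition}

\begin{proof}
Let $\overline Y$ be the image of $\widetilde Y$ under the map that keeps only $X$ and the subspace $U$. Let $\bar\pi:\overline Y\to E$ be the projection, and let $\ell$ be an ample class on the Grassmannian of the subspaces $U$.

The direct image of $\C_{\widetilde Y}$ on $\overline Y$ is the sum of $\IC(\overline Y)[-\dim Y]$ and a complex supported outside $Y$. The class $w_{\mu,\lambda}$ comes from $H^*_c(Y_0)$, so it belongs to the first summand. By hypothesis, it is then a nonzero vector in the multiplicity space of $\IC(O_\lambda)$ in $\bar\pi_*\IC(\overline Y)$. By Lemma~\ref{slice}, its perverse degree is
\[
2q+\dim O_\lambda-\dim Y=q-u.
\]
It is killed by $\ell$, since $H_c^{2q+2}(Y_0)=0$. By the relative hard Lefschetz theorem \cite{BBD}, multiplication by $\ell$ is injective in negative perverse degrees. Hence $q-u\ge0$.
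\end{proof}

\section{Proof of the main results}\label{main}

\begin{proof}[Proof of Theorem~\ref{A}]
The normal weights for $\lambda$ are the $\GL_{n-1}$-weights of $L_n(\lambda)^{\mathrm U}$. Apply Lemma~\ref{steinberg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Part (i) follows from Propositions~\ref{transfer} and \ref{primitive}. Parts (ii) and (iii) then follow from Propositions~\ref{sufficient} and \ref{necessary}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
Since $\lambda$ is restricted, fewer than $p$ columns have any given length. Consequently all elements of $\mathfrak t_\lambda$ are nilpotent. Also, the invertible graded matrices $b$ with $b_{lk}=0$ for $\lambda'_l>\lambda'_k$ form a Borel subgroup $B$ of the group of graded automorphisms.

Let $\mathcal J$ be the variety of pairs $(t,M)$, where $t\in\mathfrak t_\lambda$ and $M$ is a graded $t$-invariant subspace. For $N\subset[1..\lambda_1]$, let $\mathcal J_N$ be its part over the $B$-orbit of the coordinate subspace $\C^N$. It is a vector bundle over that orbit, and hence irreducible.

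The generic elements of $\mathfrak t_\lambda$ lie in a single orbit of the group of graded automorphisms, and their stabilizers are connected. So monodromy does not permute the components of the generic fibre of $\mathcal J\to\mathfrak t_\lambda$. These components therefore correspond bijectively to the sets $N$ for which $\overline{\mathcal J_N}$ is a component of $\mathcal J$ dominating $\mathfrak t_\lambda$.

Fix such a set $N$, with complement $P$. If $\lambda'_{k-1}=\lambda'_k$, then the entry $t_{k-1,k}$ is generically nonzero, and $B$ only rescales it. Hence $k\in N$ implies $k-1\in N$. Removing the bottom nodes of the columns in $P$ thus gives a partition $\mu\leftarrow\lambda$, which determines $N$. We check the two conditions of Lemma~\ref{good}.

By dominance and generic smoothness, there is $t$ preserving $\C^N$ such that the map $b\mapsto t_{PP}b-bt_{NN}$ takes the $P\times N$ block of $\operatorname{Lie}B$ onto the $P\times N$ block of $\mathfrak t_\lambda$. Up to sign, its transpose is the linear part of $Q_T(\lambda,\mu)$ with $T_{NN}=t_{NN}$ and $T_{PP}=t_{PP}$. This linear part is therefore injective, and $\mu$ is normal for $\lambda$ by Theorem~\ref{B}(ii).

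Now number the columns of $\lambda^\dagger$ from right to left. The sets $N$ and $P$ are unchanged, and the admissible matrices for $(\lambda^\dagger,\mu^\dagger)$ are the transposes of the elements $t\in\mathfrak t_\lambda$. Let $b$ be minus the transpose of the unknown. It is a graded $P\times N$ matrix supported on the positions $(l,k)$ with $\lambda'_l>\lambda'_k$. The system says that
\[
t_{PP}b-bt_{NN}-bt_{NP}b
\]
vanishes at all positions with $\lambda'_l>\lambda'_k$. Given a solution, we can take $t_{PN}$ to be minus this matrix. Then $t\in\mathfrak t_\lambda$, and the graph of $b$ is $t$-invariant.

For $b\ne0$ this graph lies outside the closure of $B\cdot\C^N$. Suppose that zero were a nonisolated solution for every $t$. Then every point of $\mathcal J_N$ would be a limit of points of $\mathcal J\setminus\overline{\mathcal J_N}$, which is impossible for a component. By Theorem~\ref{B}(ii), $\mu^\dagger$ is normal for $\lambda^\dagger$. Hence $\mu$ is good.
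\end{proof}

\noindent{\bf Example.} Let $n=7$, $p\ge\max\{5,p(7)\}$, and
\[
\lambda=(3p-4,\,2p-1,\,2p-3,\,p,\,p-1,\,1,\,0),\qquad
\mu=(3p-5,\,2p-3,\,p,\,p,\,p-1,\,1).
\]
Then $\lambda$ is restricted and $\mu$ has level $p$. The columns that occur in $\mathfrak U$ and $\mathfrak E$ are
\[
1,\ p-1,\ p-2,\ \dots,\ 2,\ p\quad\text{in }N,\qquad
2p-3,\ \dots,\ p+1,\ 2p-1,\ 2p-2,\ 3p-4\quad\text{in }P.
\]
Along either list the heights weakly decrease, and $y_k$ takes the values $-5,-6,\dots,-(p+4)$. With arbitrary coefficients $a_j,b_j,c_j$, the system is
\[
a_jf_j-b_jf_{j+1}-c_jf_jf_{j+1}=0\quad(1\le j<p),\qquad c_pf_pf_1=0.
\]
Its linear part always has a nonzero kernel. Suppose that all coefficients are nonzero. Near the origin, the first $p-1$ equations make $f_p$ a unit multiple of $f_1$, and the last equation then gives $f_1^2=0$. So zero is an isolated solution, and $\mu$ is normal for $\lambda$.

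\section{Appendix: List of Notations}

\noindent
\begin{tabular}{p{3.8cm}p{8.2cm}}
$h_k,\ y_k,\ N,\ P$ & heights, residues and sets of columns, Definition~\ref{system};\\
$Q_T(\lambda,\mu),\ u,\ q$ & the system and its numbers of unknowns and equations, Definition~\ref{system};\\
$\lambda^\dagger,\ \mu^\dagger$ & complementary pair, Lemma~\ref{good};\\
$E,\ G,\ F_\bb,\ A$ & quiver data and the quiver Schur algebra, Section~\ref{geometry};\\
$X_\lambda,\ O_\lambda,\ L(O)$ & column operator, its orbit, irreducible $A$-modules, Section~\ref{geometry};\\
$Y,\ Y_0,\ w_{\mu,\lambda}$ & variety of pairs $(X,U)$, its fibre, class of a point, Section~\ref{geometry};\\
$W,\ \varepsilon,\ \varepsilon_0$ & seminormal module and its matrix coefficients, Section~\ref{passage};\\
$\Gamma,\ \Gamma_0,\ \mathcal I$ & extensions of $X_\mu$, their slice, commuting pairs, Section~\ref{quadratic}.
\end{tabular}

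\end{document}
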